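\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem*{problem}{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OL}{\mathcal{O}_{\Lambda}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\begin{document}
\title[A sharp threshold for hidden periodic orbits]{A sharp threshold for prescribing the periodic orbits hidden at a fixed point of a holomorphic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic germ of $(\C^n,0)$ with linear part $\Lambda$, and let $\N_q(f)$ be the number of its periodic orbits of period $q$ hidden at the origin. By results of Shub--Sullivan, Chow--Mallet-Paret--Yorke and Zhang, $\Lambda$ determines which of these numbers vanish. Qiao and Qu listed the few matrices that impose no further restriction. We prove that no matrix imposes a further restriction on large values. For every $\Lambda$, the numbers $\N_q(f)$ attached to the periods $q$ of $\Lambda$ can be prescribed independently and arbitrarily from $((q+1)^{m_q}-1)/q$ on (from $2^{m_1}$ on if $q=1$), where $m_q=\dim\ker(\Lambda^q-I)$. This threshold is optimal for every pair $(q,m_q)$. For the diagonal matrices studied by Gorbovickis we also show that the least uniform threshold has exact order $2^{n/2}$.
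\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\Lambda$ be a complex $n\times n$ matrix. We write $\OL$ for the set of holomorphic germs $f(x)=\Lambda x+o(x)$ at $0\in\C^n$ for which the origin is an isolated fixed point of every iterate. The \emph{fixed point index} $\mu_{f^k}(0)$ is the multiplicity of $0$ as a zero of $f^k-id$. The relations
\begin{equation}\label{eq:dold}
\mu_{f^k}(0)=\sum_{q\mid k}q\,\N_q(f),\qquad k=1,2,\dots,
\end{equation}
define non-negative integers $\N_q(f)$. The product $q\,\N_q(f)$ is the local Dold index \cite{Dol}. The number $\N_q(f)$ is the largest number of orbits of period $q$ that a small perturbation of $f$ can create near the origin \cite{Zh3,Zh5}, and these orbits are said to be \emph{hidden} at the origin.

Let $\lambda_1,\dots,\lambda_m$ be the eigenvalues of $\Lambda$ that are roots of unity, listed once for each Jordan block. Let $d_1,\dots,d_m$ be their orders and $M$ the least common multiple of the orders. The set $PE(\Lambda)$ of periods of nonzero periodic points of $x\mapsto\Lambda x$ consists of the least common multiples of the nonempty subfamilies of $d_1,\dots,d_m$. The following theorem of Zhang \cite{Zh3} completes the work of Shub--Sullivan \cite{SS} and Chow--Mallet-Paret--Yorke \cite{CMY}.

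\begin{theorem}[Zhang]\label{T:Zhang}
For $f\in\OL$ the sequence $a_q=\N_q(f)$ has the following properties.
\begin{itemize}
\item $a_1\ge2$ if $1\in PE(\Lambda)$, and $a_1=1$ otherwise.
\item For $q\ge 2$, $a_q\ge1$ if $q\in PE(\Lambda)$, and $a_q=0$ otherwise.
\end{itemize}
\end{theorem}

We use the terminology of \cite{QQ}. An integer sequence with these two properties is \emph{admissible} for $\Lambda$. It is \emph{realizable} if it equals $\{\N_q(f)\}_{q=1}^\infty$ for some $f\in\OL$. The matrix $\Lambda$ is \emph{universal} if the two notions coincide.

\begin{problem}[\cite{Gor,QQ}]
Which admissible sequences are realizable for a given matrix $\Lambda$?
\end{problem}

Gorbovickis \cite{Gor} considered diagonal matrices whose eigenvalues are roots of unity of pairwise coprime orders greater than $1$, and showed that they are universal exactly when $n\le2$. Qiao and Qu \cite{QQ} then found all universal matrices. Call $\lambda_1,\dots,\lambda_l$ a \emph{chain} if, for every $j<l$, $d_j$ is a proper divisor of $d_{j+1}$ and $\lambda_j=\lambda_{j+1}^{d_{j+1}/d_j}$.

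\begin{theorem}[Qiao and Qu]\label{T:QQ}
$\Lambda$ is universal if and only if, after renumbering, either $\lambda_1,\dots,\lambda_m$ is a chain, or $\lambda_1,\dots,\lambda_{m-1}$ is a chain and $d_m\geq 2$ is coprime to $d_{m-1}$.
\end{theorem}

For a matrix outside this list, Theorem \ref{T:QQ} says only that some admissible sequence is missing. Our main result extends the conclusion ``admissible implies realizable'' to all matrices, above a threshold that is optimal in terms of the period and the dimension. For $q\in PE(\Lambda)$ put
\[
m_q=\dim\ker(\Lambda^q-I),\qquad
b_q=\begin{cases}2^{m_1},&q=1,\\[1mm] \dfrac{(q+1)^{m_q}-1}{q},&q\ge2.\end{cases}
\]

\begin{theorem}\label{T:main}
Let $\Lambda$ be any complex $n\times n$ matrix.
\begin{enumerate}
\item Every admissible sequence with $a_q\ge b_q$ for all $q\in PE(\Lambda)$ is realized by a polynomial map in $\OL$.
\item If $q\in PE(\Lambda)$ and $\Lambda$ acts as a scalar on $\ker(\Lambda^q-I)$, then $\N_q(f)\ge b_q$ for all $f\in\OL$. Hence there is no pair $(q,m_q)$ for which the bound in {\rm(1)} can be lowered.
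\end{enumerate}
\end{theorem}

\begin{remark}
Let $p=\#PE(\Lambda)$. Of the roughly $K^p$ admissible sequences with all terms at most $K$, no more than $K^{p-1}\sum_qb_q$ fail to be realizable. So the realizable sequences have density one for every $\Lambda$, and there are only finitely many exceptions if $d_1=\dots=d_m$. No relation between the sizes of the different $a_q$ is required, and $b_q$ depends neither on $n$ nor on the sizes of the Jordan blocks.
\end{remark}

Let $\kappa(\Lambda)$ be the least positive integer $c$ such that every admissible sequence with $a_q\ge c$ for all $q\in PE(\Lambda)$ is realizable. Theorem \ref{T:QQ} describes the matrices with $\kappa(\Lambda)=1$. By Theorem \ref{T:main}, $\kappa(\Lambda)$ is always finite, and for $M\ge2$
\[
\kappa(\Lambda)\le\frac{(M+1)^m-1}{M},
\]
with equality when $\lambda_1=\dots=\lambda_m$. For the matrices of Gorbovickis we determine $\kappa(\Lambda)$ up to a factor $3/2+o(1)$.

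\begin{theorem}\label{T:cop}
Let $n\ge4$, and let $\Lambda$ be a diagonal $n\times n$ matrix whose eigenvalues are roots of unity of pairwise coprime orders greater than $1$. Then $\kappa(\Lambda)$ depends only on $n$, and
\[
2^{\lceil n/2\rceil}\le\kappa(\Lambda)\le\tfrac32\cdot2^{\lceil n/2\rceil}+n-2 .
\]
\end{theorem}

\begin{remark}
For an individual matrix the numbers $b_q$ need not be the least valid thresholds, as Theorems \ref{T:QQ} and \ref{T:cop} show. We do not describe all realizable sequences below the threshold. Theorem \ref{T:QQ} is not used in the proofs.
\end{remark}

\begin{remark}
The passage from hidden orbits to zero indices on coordinate subspaces is due to Gorbovickis \cite{Gor} and to Qiao, Qu and Zhang \cite{QQZ}. We start from a map with a whole curve of periodic points for each period. We then destroy these curves one at a time, by perturbations that vanish on them to a prescribed order. Computing a multiplicity in this way is the idea of the Iomdin--L\^e formula \cite{Iom}. The work lies in making the curves independent of one another (Proposition \ref{P:key}), in skipping no value (Lemma \ref{L:cond}), and in keeping all other contributions below $b_q$ (Lemma \ref{L:nonspecial}).
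\end{remark}

\section{Several properties of zero indices}

For holomorphic function germs $g_1,\dots,g_s$ on $(\C^s,0)$, the \emph{zero index} of $g=(g_1,\dots,g_s)$ is
\[
\pi(g)=\dim_\C\mathcal O_{\C^s,0}/(g_1,\dots,g_s)\in\{0,1,\dots,\infty\}.
\]
It equals $1$ if $s=0$. An \emph{arc} is a nonconstant holomorphic germ $\gamma:(\C,0)\to(\C^s,0)$, and $\ord_\gamma\varphi$ is the order of $\varphi\circ\gamma$, possibly infinite. The order of a finite list of functions is the least order of its members. A property of finitely many parameters holds \emph{generically} if it holds on a nonempty Zariski open set.

The following facts are standard. See \cite{AGV,Cro,Ful}, and for (5) the valuative criterion for integral dependence in \cite{LT}.

\begin{lemma}\label{L:std}
\begin{enumerate}
\item $\pi(g_1,\dots,g_{s-1},\varphi\psi)=\pi(g_1,\dots,g_{s-1},\varphi)+\pi(g_1,\dots,g_{s-1},\psi)$.
\item If $h$ is a self-map of $(\C^s,0)$ with an isolated zero, then $\pi(g\circ h)=\pi(g)\pi(h)$.
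\item {\rm(Cronin)} If $g_j$ has order $k_j\geq 1$ at $0$, then $\pi(g)\ge k_1\cdots k_s$. Equality holds if the lowest homogeneous parts have no common zero other than $0$.
\item If $g$ depends linearly on finitely many parameters, then $\pi(g)$ generically takes its least value.
\item If $\ord_\gamma g\le\ord_\gamma h$ for every arc $\gamma$, then $\pi(g)\le\pi(h)$.
\item Suppose that $g_1=\dots=g_{s-1}=0$ defines a curve. Let $\gamma$ run over its branches, injectively parametrized. Then
\[
\pi(g_1,\dots,g_{s-1},\varphi)=\sum_\gamma n_\gamma\ord_\gamma\varphi
\]
for all $\varphi$. The multiplicity $n_\gamma\geq1$ depends only on the ideal $(g_1,\dots,g_{s-1})$ at a general point of $\gamma$, and it is $1$ if the equations have rank $s-1$ there.
\end{enumerate}
\end{lemma}

The next lemma is a form of the existence of joint reductions, due to Rees \cite{Rees}.

\begin{lemma}\label{L:gen}
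Let $W_1,\dots,W_s$ be finite lists of polynomials on $\C^s$, and let $g_j$ be a generic linear combination of the members of $W_j$. Then for every arc $\gamma$ there is an index $j$ with $\ord_\gamma g_j=\ord_\gamma W_j$.
\end{lemma}

\begin{proof}
There is nothing to prove for arcs along which some $W_j$ vanishes identically. So we may assume that each $W_j$ defines a rational map to a projective space $\mathbb P_j$. The closure of the graph of $\C^s\dashrightarrow\prod_j\mathbb P_j$ is irreducible of dimension $s$, so its fibre $Y$ over $0$ has dimension less than $s$. The $g_j$ define $s$ generic hyperplanes, one in each factor, and these have no common point on $Y$. Any remaining arc lifts to an arc centred at a point of $Y$. This point lies off the $j$-th hyperplane for some $j$, which means that $\ord_\gamma g_j=\ord_\gamma W_j$.
\end{proof}

\section{Counting hidden periodic orbits}

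The numbers $\N_q$ are invariant under linear conjugation, so from now on $\Lambda$ is an upper triangular Jordan matrix. Let $\tilde\Lambda$ be its diagonal part and $Z_k=\ker(\tilde\Lambda^k-I)$. A \emph{resonant normal form} is a polynomial map $f(x)=\Lambda x+o(x)$ that commutes with $\tilde\Lambda$. For such a map $f-\tilde\Lambda$ preserves every $Z_k$. We use two known results, both restated in \cite[Section 3]{QQ}.

\begin{theorem}[Gorbovickis \cite{Gor}]\label{T:nf}
For every $f\in\OL$ there is a resonant normal form in $\OL$ with the same numbers $\N_q$.
\end{theorem}

\begin{theorem}[Qiao, Qu and Zhang \cite{QQZ}]\label{T:QQZ}
A resonant normal form $f$ belongs to $\OL$ if and only if $(f-\tilde\Lambda)|_{Z_M}$ has an isolated zero at the origin. In that case $\mu_{f^k}(0)=\pi\big((f-\tilde\Lambda)|_{Z_k}\big)$ for all $k\ge1$.
\end{theorem}

We now work in $\C^m$. A polynomial is \emph{invariant} if it is invariant under $\sigma=\diag(\lambda_1,\dots,\lambda_m)$. For $S\subset\{1,\dots,m\}$ let $\C^S$ be the corresponding coordinate subspace, and put
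\[
q(S)=\operatorname{lcm}\{d_j:j\in S\},\qquad d_S=\prod_{j\in S}d_j,\qquad I_q=\{j:d_j\mid q\}.
\]
Here $q(\emptyset)=d_\emptyset=1$, and $|I_q|=m_q$. For invariant polynomials $g=(g_1,\dots,g_m)$ vanishing at $0$, let $\pi_S(g)$ be the zero index of $(g_j)_{j\in S}$ restricted to $\C^S$.

\begin{proposition}\label{P:count}
If $\pi_S(g)$ is finite, it is divisible by $q(S)$. If all $\pi_S(g)$ are finite, there is a polynomial map $f\in\OL$ with
\begin{equation}\label{eq:count}
q\,\N_q(f)=\sum_{q(S)=q}\pi_S(g)\qquad\text{for all }q\ge1 .
\end{equation}
\end{proposition}

\begin{proof}
The number $\pi_S(g)$ counts the preimages of a small generic value in a small ball of $\C^S$. These points avoid the coordinate hyperplanes of $\C^S$, so $\sigma$ permutes them in orbits of length $q(S)$. This proves the first assertion.

Let $x_j$ be the first coordinate of the Jordan block of $\lambda_j$. Define $f$ by adding $x_jg_j(x_1,\dots,x_m)$ to the last component of that block in the linear map $\Lambda$, for $j=1,\dots,m$. Then $f$ is a resonant normal form. In the $j$-th block, the components of $f-\tilde\Lambda$ are the coordinates of the block other than $x_j$, together with $x_jg_j$. By Lemma \ref{L:std}(1),
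\[
\pi\big((f-\tilde\Lambda)|_{Z_k}\big)=\pi\big((x_jg_j)_{j\in I_k}|_{\C^{I_k}}\big)=\sum_{S\subset I_k}\pi_S(g)=\sum_{q\mid k}\ \sum_{q(S)=q}\pi_S(g).
\]
Now \eqref{eq:count} follows from Theorem \ref{T:QQZ} and \eqref{eq:dold}.
\end{proof}

Put $u_j=x_j^{d_j}$. If the $g_j$ are polynomials in $u$, we write $\pi^u_S(g)$ for the same index computed in the variables $u_j$. By Lemma \ref{L:std}(2),
\begin{equation}\label{eq:u}
\pi_S(g)=d_S\,\pi_S^u(g).
\end{equation}

\section{Generic systems of invariant polynomials}

A \emph{system} is a tuple $W=(W_1,\dots,W_m)$ of finite lists of invariant polynomials vanishing at $0$. Let $\pi_S(W)$ be the least value of $\pi_S(g)$ when each $g_j$ is a linear combination of the members of $W_j$. It is attained for generic coefficients, and it does not increase when the lists are enlarged.

\subsection{The basic system}
For $1\le i\le m$ and $\emptyset\ne R\subset\{1,\dots,m\}$ put
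\[
\theta_i=\sum_{j=1}^m j^{\,i}u_j,\qquad e_R=\theta_{|R|}\prod_{j\in R}u_j .
\]
By the Vandermonde determinant, $\theta_1,\dots,\theta_{|R|}$ are linear coordinates on the space of the variables $(u_j)_{j\in R}$, for every $R$. Hence $\theta_1=\dots=\theta_{|R|-1}=0$ defines a line in that space. Fix a vector $p_R$ spanning it. Its support is exactly $R$, and $\theta_{|R|}(p_R)\ne0$.

Call an index $j$ \emph{principal} if no smaller index has the same order $d_j$. For $q\in PE(\Lambda)$ let $T_q$ be the set of principal $j\in I_q$ such that $d_j$ is maximal under divisibility in $\{d_i:i\in I_q\}$. The sets $T_q$ are called \emph{special}. They have the following properties.
\begin{itemize}
\item Every $d_i$ with $i\in I_q$ divides some $d_j$ with $j\in T_q$. In particular $q(T_q)=q$.
\item If $i\ne j$ and $d_i\mid d_j$, then no special set contains both $i$ and $j$.
\end{itemize}

The \emph{basic system} $V$ is defined by letting $V_j$ consist of
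\begin{itemize}
\item all $e_R$, except those for which $R$ is special and $j\in R$;
\item all $u_i$ such that no special set contains $\{i,j\}$.
\end{itemize}

For each $q\in PE(\Lambda)$ fix $j_q\in T_q$. A \emph{$q$-term} is a polynomial $e_{T_q}h$ with $h$ invariant. If $|T_q|=1$, we also count $\theta_1$ as a $q$-term. For a $q$-term $\varphi$, let $W+\varphi$ be the system obtained from $W$ by appending $\varphi$ to the list $W_{j_q}$. If $T_q\not\subset S$, then either $j_q\notin S$ or $\varphi$ vanishes on $\C^S$. Thus
\begin{equation}\label{eq:local}
\pi_S(W+\varphi)=\pi_S(W)\qquad\text{if }T_q\not\subset S .
\end{equation}

\subsection{Upper bounds}
Put $\beta_2=5$, and $\beta_r=(r+1)!$ for $r\ne2$.

\begin{lemma}\label{L:bound}
Let $R,R'\subset\{1,\dots,m\}$ with $|R|=|R'|=r\ge1$. For $j\in R'$ let $U_j$ be a list of polynomials $e_Q$, $\emptyset\neq Q\subset R$, containing all those with $j\notin Q$. Suppose that each such $e_Q$ occurs in at least one list. If $g_j$ is a generic combination of $U_j$, then $g=(g_j)_{j\in R'}$, restricted to the space of the variables $(u_i)_{i\in R}$, has zero index at most $\beta_r$.
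\end{lemma}

\begin{proof}
Let $\gamma(z)=pz^\nu+\cdots$, $p\ne0$, be an arc in that space. Put
\[
\omega=\min_{1\le i\le r}(\ord_\gamma\theta_i+i\nu).
\]
We claim that $\ord_\gamma g\le\omega$. Let $Q=\supp p$, and let $k$ be the least index with $\theta_k(p)\ne0$. Then $k\le|Q|$, and the minimum $\omega$ is attained only at indices $i\le k$.

Suppose that $k<|Q|$. For any $j$ and any $i\le k$ there is a set $Q'\subset Q\setminus\{j\}$ with $i$ elements. Then $e_{Q'}\in U_j$ and $\ord_\gamma e_{Q'}=\ord_\gamma\theta_i+i\nu$. So $\ord_\gamma U_j\le\omega$ for all $j$, and Lemma \ref{L:gen} gives the claim.

Suppose that $k=|Q|$. After rescaling $z$ we have $p=p_Q$. Grouping the terms of $g_j$ by degree, write $g_j=\sum_i\theta_iP_{ji}$ with $P_{ji}$ homogeneous of degree $i$. The entries of the $r\times k$ matrix $(P_{ji}(p_Q))_{j\in R',\,i\le k}$ are linear forms in disjoint sets of coefficients. All the forms with $i<k$ are nonzero, since $Q\setminus\{j\}$ has a subset with $i$ elements. At least one form with $i=k$ is nonzero, since $e_Q$ occurs in some list. Hence generically the matrix has rank $k$, for each of the finitely many $Q$. The coefficient of $z^\omega$ in $g\circ\gamma$ is the product of this matrix with $(\eta_1,\dots,\eta_k)$, where $\eta_i$ is the coefficient of $z^{\omega-i\nu}$ in $\theta_i\circ\gamma$. This vector is nonzero, and the claim follows.

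Since $\ord_\gamma\theta_i^{i+1}\ge\omega$, Lemma \ref{L:std}(5) gives $\pi(g)\le\pi(\theta_1^2,\dots,\theta_r^{r+1})=(r+1)!$. For $r=2$ we also have $\ord_\gamma(\theta_1\theta_2)\ge\omega$, so $\pi(g)\le\pi(\theta_1\theta_2,\theta_1^2+\theta_2^3)=5$.
\end{proof}

The hypothesis of Lemma \ref{L:bound} holds for the $e_Q$ in the lists $V_j$, provided that $R\ne R'$ or $R$ is not special. It also holds for $R=R'=T_q$ once $e_{T_q}$ has been appended. Therefore
\begin{equation}\label{eq:special}
\pi_T(V+e_T)\le\beta_{|T|}\,d_T\qquad\text{for special }T .
\end{equation}

\begin{lemma}\label{L:nonspecial}
If $S$ is not special, then $\pi_S(V)\le q(S)^{|S|}$.
\end{lemma}

\begin{proof}
Let $s=|S|$ and $n_j=q(S)/d_j$. By \eqref{eq:u} we need combinations $g_j$ of $V_j$ with $\pi^u_S(g)\le\prod_{j\in S}n_j$. We use induction on $s$, the case $s=0$ being trivial.

First suppose that all elements of $S$ are principal, so that the $n_j$ are distinct. If they are all at least $2$, Lemma \ref{L:bound} with $R=R'=S$ gives the bound $(s+1)!\le\prod n_j$. Otherwise $n_k=1$ for some $k$. Then $\{k\}=T_{q(S)}$ is special, so $S$ has another element $i$. Since $d_i\mid d_k$, we may take $g_i=u_k$. Lemma \ref{L:bound} with $R=S\setminus\{k\}$ and $R'=S\setminus\{i\}$ gives the bound $s!\le\prod n_j$.

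Now suppose that some $k\in S$ is not principal. It lies in no special set, so $u_k\in V_i$ and $u_i\in V_k$ for all $i$. Let $T=S\setminus\{k\}$. If $T$ is not special, take $g_k=u_k$ and apply the induction hypothesis to $T$, noting that $q(T)\le q(S)$. If $T$ is special, pick $i\in T$ and take $g_i=u_k$. When $T=\{i\}$, the choice $g_k=u_i$ gives $\pi_S^u(g)=1$. When $|T|\ge2$, the numbers $n_j$, $j\in T$, are distinct and at least $2$. Lemma \ref{L:bound} with $R=T$ and $R'=S\setminus\{i\}$ then gives the bound $(|T|+1)!\le\prod n_j$.
\end{proof}

\subsection{The effect of one additional term}
In this subsection and the next we fix $q\in PE(\Lambda)$ and write $T=T_q$, $t=|T|$. Let $C\subset\C^T$ be the curve $\theta_1=\dots=\theta_{t-1}=0$ in the variables $x_j$. For a polynomial $h$ put
\[
\iota(h)=\pi\big((\theta_1,\dots,\theta_{t-1},h)|_{\C^T}\big).
\]

\begin{proposition}\label{P:key}
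Let $W$ be obtained from $V$ by appending one $q'$-term for each $q'\in PE(\Lambda)$ with $q'<q$. Then for every invariant polynomial $h$:
\begin{enumerate}
\item $\pi_S(W+e_Th)=\pi_S(W)$ if $q(S)=q$ and $S\ne T$;
\item $\pi_T(W+e_Th)=\pi_T(W+e_T)+\iota(h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:local} it is enough to consider sets $S\supset T$ with $q(S)=q$. We work on $\C^S$, and $g_j$ denotes a generic combination of $W_j$. The equations $g_j=0$, $j\in S\setminus\{j_q\}$, define a curve $\Gamma$, because by Lemma \ref{L:nonspecial} or \eqref{eq:special} one more equation makes the zero isolated. For all but finitely many $\varepsilon\in\C$ we have
\begin{equation}\label{eq:branches}
\pi_S(W+e_Th)=\sum_\gamma n_\gamma\ord_\gamma(g_{j_q}+\varepsilon e_Th),
\end{equation}
where $\gamma$ runs over the branches of $\Gamma$. For an arc $\gamma$ write $u(\gamma(z))=pz^\nu+\cdots$ with $p\ne0$. We call $\gamma$ \emph{exceptional} if $p$ is proportional to $p_T$, and in that case we rescale $z$ so that $p=p_T$.

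\smallskip
\emph{Step 1. On a non-exceptional branch, $\ord_\gamma g_{j_q}\le\ord_\gamma e_T$.}
We first check that $\ord_\gamma W_j\le\ord_\gamma e_T$ for every $j\in S$. If $j\notin T$, then $e_T\in W_j$. Let $j\in T$. If $p_i\ne0$ for some $i\notin T$, take $R=(T\setminus\{j\})\cup\{i\}$. Otherwise $\supp p\subset T$, so $\theta_r(p)\ne0$ for some $r<t$, and we take any $R\subset T\setminus\{j\}$ with $r$ elements. In both cases $e_R\in W_j$. Moreover $\ord_\gamma e_R\le\ord_\gamma e_T$, because $u_i$ in the first case and $\theta_r$ in the second has the least possible order $\nu$.

By Lemma \ref{L:gen}, $\ord_\gamma g_j\le\ord_\gamma e_T$ for some $j\in S$. If the right side is finite, then $j=j_q$, since the other $g_j$ vanish on $\gamma$. If it is infinite, the assertion is trivial.

It follows that, for all but finitely many $\varepsilon$, each non-exceptional branch contributes $n_\gamma\ord_\gamma g_{j_q}$ to \eqref{eq:branches}. This does not depend on $h$.

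\smallskip
\emph{Step 2. If $S\ne T$, no branch is exceptional.}
Take $k\in S\setminus T$. Then $d_k\mid d_i$ for some $i\in T$, so $u_i\in W_k$. Each member of $W_k$ is either a linear form in $u$ or a multiple of some $e_R$, and the latter have order at least $2\nu$ along an arc. Since $u_i(p_T)\ne0$, a generic combination of the linear forms does not vanish at $p_T$. So $g_k$ has order $\nu$ on every exceptional arc, whereas it vanishes on $\Gamma$. Together with Step 1 this proves (1).

\smallskip
\emph{Step 3. If $S=T$, the exceptional branches of $\Gamma$ are the branches of $C$, with the same multiplicities, and $g_{j_q}$ vanishes on them.}
Let $j\in T$. A member of $W_j$ that is not zero on $\C^T$ is either a multiple of some $e_R$ with $R\subsetneq T$, or an appended term $\theta_1$. The latter occurs only if $\{j\}=T_{q'}$ with $q'<q$, which forces $t\ge2$. Hence on $\C^T$
\[
g_j=\sum_{i=1}^{t-1}\theta_iP_{ji}\qquad(j\in T),
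\]
where $P_{ji}$ collects the terms with $|R|=i$, and $P_{j1}$ also contains the coefficient $c_j$ of the appended $\theta_1$. We set $c_j=0$ if there is none. In particular all $g_j$, $j\in T$, vanish on $C$. For $t=1$ we have $\Gamma=C$, and we are done.

Let $t\ge2$. Along any exceptional arc,
\[
P_{ji}\circ\gamma=\delta_{i1}c_j+c_{ji}z^{i\nu}+O(z^{i\nu+1}).
\]
The $c_j$ and $c_{ji}$ are linear forms in disjoint sets of coefficients, and they do not depend on the arc. Each form $c_{ji}$ is nonzero, because $W_j$ contains $e_R$ for all nonempty $R\subset T\setminus\{j\}$. Consider $\Delta=\det(P_{ji})$, with $j\in T\setminus\{j_q\}$ and $1\le i<t$. If all $c_j$ with $j\ne j_q$ are zero, the leading coefficient of $\Delta\circ\gamma$ is $\det(c_{ji})$. Otherwise it is the same determinant with its first column replaced by $(c_j)$. In either case it is generically nonzero, so $\Delta$ vanishes identically on no exceptional arc. Where $\Delta\ne0$, the equations of $\Gamma$ and of $C$ generate the same ideal. All branches of $C$ are exceptional, so the assertion follows.

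By Step 3, the exceptional branches contribute $\iota(e_Th)=\iota(e_T)+\iota(h)$ to \eqref{eq:branches}. Comparing with the case $h=1$, for the same generic $g$, we obtain (2).
\end{proof}

\subsection{Orders of invariant polynomials on $C$}

\begin{lemma}\label{L:cond}
For every integer $k\ge0$ there is an invariant polynomial $h_k$ with $\iota(h_k)=(t-1)d_T+kq$.
\end{lemma}

\begin{proof}
On $C$ we have $u=\tau p_T$, where $\tau$ is a linear form in $u$. At the points of $C\setminus\{0\}$ no coordinate $x_j$, $j\in T$, vanishes, so the equations of $C$ have full rank there. Let $\C^*$ act by $z\cdot x=(z^{q/d_j}x_j)_{j\in T}$. The exponents have greatest common divisor $1$, so the action on $C\setminus\{0\}$ is free, and $\tau(z\cdot x)=z^q\tau(x)$. The set $X=C\cap\{\tau=1\}$ has $d_T$ points, and each orbit meets it in $q$ points. Thus $C$ has $d_T/q$ branches. Each has $n_\gamma=1$ and is parametrized by $z\mapsto z\cdot\xi$ for some $\xi\in X$.

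Let $\psi$ be a function on $C\setminus\{0\}$ that is homogeneous of degree $N\ge(t-1)q$, that is, $\psi(z\cdot x)=z^N\psi(x)$. We claim that $\psi$ is the restriction of a polynomial. The set $X$ is a product of sets of $d_j$ points, so $\psi|_X=\sum c_\alpha x^\alpha$ with $0\le\alpha_j<d_j$. The monomial $x^\alpha$ is homogeneous of degree $N_\alpha=\sum\alpha_jq/d_j<tq$. By averaging over the $q$-th roots of unity with the weight $z^{-N}$, we may keep only the terms with $N_\alpha\equiv N\pmod q$. Then
\[
\psi=\sum c_\alpha x^\alpha\tau^{(N-N_\alpha)/q}.
\]
The exponents of $\tau$ are integers greater than $-1$, which proves the claim.

On $\C^T$ the map $\sigma$ generates a group $G$ of order $q$. It acts freely on $C\setminus\{0\}$ and commutes with $\C^*$. Fix a branch $C_0$, and let $l$ be the order of its stabilizer. The stabilizer multiplies the parameter $z$ of $C_0$ by $l$-th roots of unity, and $l\mid q$. Hence the function $z^{(t-1)q+kl}$ on $C_0\setminus\{0\}$ extends to a $G$-invariant function on the $q/l$ branches in the orbit of $C_0$. Extend it by $\tau^{t-1}$ on all other branches. The result is $G$-invariant and is a sum of two homogeneous functions of degrees at least $(t-1)q$. So it is the restriction of a polynomial $h_k$ in $(x_j)_{j\in T}$, which we make invariant by averaging over $G$. By Lemma \ref{L:std}(6),
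\[
\iota(h_k)=\frac{d_T}{q}\,(t-1)q+\frac ql\,kl=(t-1)d_T+kq .\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{T:main}}

\subsection{Realization}
If $PE(\Lambda)$ is empty, the linear map realizes the only admissible sequence. Otherwise we start from $V$ and go through $q\in PE(\Lambda)$ in increasing order. At each step we append to the current system $W$ a $q$-term $\varphi$ such that
\begin{equation}\label{eq:goal}
\sum_{q(S)=q}\pi_S(W+\varphi)=q\,a_q .
\end{equation}
By \eqref{eq:local}, this changes $\pi_S$ only when $q\mid q(S)$, so it preserves the equations already obtained. At the end we take generic combinations $g_j$ of the final lists, and Proposition \ref{P:count} gives the required map. It remains to find $\varphi$. As before, $T=T_q$ and $t=|T|$.

\smallskip
\emph{Case I: $d_j=q$ for all $j\in I_q$.}
Here $T=\{j_q\}$, and every nonempty $S\subset I_q$ has $q(S)=q$. By \eqref{eq:local}, the terms appended earlier have no effect on these sets. For $k\ge1$ take $\varphi=\theta_1u_{j_q}^{k-1}$, which is a $q$-term. All members of $V_{j_q}$ vanish on the axis $\C^T$, so $\pi_T(W+\varphi)=kq$. For the other nonempty $S\subset I_q$, formula \eqref{eq:u} gives $\pi_S(W+\varphi)\ge q^{|S|}$, and Lemma \ref{L:nonspecial} gives equality. The empty set contributes $1$ if $q=1$ and is absent otherwise. So the left side of \eqref{eq:goal} is $q\,b_q+(k-1)q$, and we take $k=a_q-b_q+1$.

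\smallskip
\emph{Case II: $d_i\ne q$ for some $i\in I_q$.}
Here $q\ge2$. Take $\varphi=e_Th_k$, with $h_k$ from Lemma \ref{L:cond}. By Proposition \ref{P:key}, the left side of \eqref{eq:goal} equals $\Sigma+kq$, where
\[
\Sigma=\sum_{q(S)=q,\ S\ne T}\pi_S(W)+\pi_T(W+e_T)+(t-1)d_T
\]
does not depend on $k$. By Lemma \ref{L:nonspecial} and \eqref{eq:special},
\begin{equation}\label{eq:sigma}
\Sigma\le\sum_{q(S)=q,\ S\ne T}q^{|S|}+(\beta_t+t-1)d_T .
\end{equation}
By Proposition \ref{P:count}, $\Sigma$ is divisible by $q$.

If $t=1$, the last term of \eqref{eq:sigma} is $2q$. If $t\ge2$, we claim that it is at most $q^t$. The $t$ integers $q/d_j$, $j\in T$, are at least $2$, none divides another, and their product is $q^t/d_T$. For $t=2$ the product is at least $6=\beta_2+1$. For $t\ge3$ they cannot be $2,3,\dots,t+1$, because $2\mid4$. So the largest is at least $t+2$, and the product is at least
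\[
t!\,(t+2)=(t+1)!+t!\ge\beta_t+t-1 .
\]
This proves the claim. In all cases the last term of \eqref{eq:sigma} is at most $q^t+q$. Since $q(\{i\})\ne q$, we get
\[
\Sigma\le\sum_{q(S)=q}q^{|S|}+q\le\sum_{\emptyset\ne S\subset I_q}q^{|S|}=(q+1)^{m_q}-1=q\,b_q\le q\,a_q .
\]
Thus $k=a_q-\Sigma/q$ is a non-negative integer, and it gives \eqref{eq:goal}. This proves part (1).

\subsection{Sharpness}
Under the hypothesis of part (2), $\tilde\Lambda$ acts on $Z_q$ as a primitive $q$-th root of unity. By Theorem \ref{T:nf} we may assume that $f$ is a resonant normal form. Its nonlinear terms on $Z_q$ have degree congruent to $1$ modulo $q$, hence at least $q+1$. The $m_q$ components of $(f-\tilde\Lambda)|_{Z_q}$ that correspond to the last rows of the Jordan blocks have no linear term. By Theorem \ref{T:QQZ} and Lemma \ref{L:std}(3),
\[
\mu_{f^q}(0)\ge(q+1)^{m_q}.
\]
For $q=1$ this is the assertion. For $q\ge2$ we have $Z_k=\{0\}$ and $\mu_{f^k}(0)=1$ for every proper divisor $k$ of $q$. Hence $q\,\N_q(f)=\mu_{f^q}(0)-1\ge q\,b_q$. \qed

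\section{The proof of Theorem \ref{T:cop}}

Now $m=n$, and the periods are the distinct numbers $d_S$, $S\ne\emptyset$. As the orders are pairwise coprime and greater than $1$, the resonant normal forms are exactly the maps with components $\lambda_jx_j+x_jg_j(u)$, where the $g_j$ are polynomials vanishing at $0$. By \eqref{eq:count} and \eqref{eq:u}, $\N_{d_S}(f)=\pi^u_S(g)$. In view of Theorem \ref{T:nf}, $\kappa(\Lambda)$ is the least positive integer $\kappa_n$ such that every family of integers $a_S\ge\kappa_n$, $S\ne\emptyset$, has the form $a_S=\pi_S^u(g)$. This number depends only on $n$. Restriction to $u_{n+1}=0$ shows that $\kappa_n\le\kappa_{n+1}$. In this section we work in the variables $u$ only.

\subsection{The lower bound}
Let $K=\max(\kappa_n,2)$. Since $n\ge4$, there is a map $g$ for which $\pi^u_S(g)$ equals $\kappa_n$ on the full set, $K$ on all pairs, and $K+1$ on all singletons and triples. Let $A_{ij}=\partial g_i/\partial u_j(0)$. All principal minors of $A$ of size at most $3$ vanish, since the corresponding indices exceed $1$. In particular $A_{ii}=0$ and $A_{ij}A_{ji}=0$.

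We claim that $A_{ij}A_{jk}=0$ for distinct $i,j,k$. Suppose, say, that $A_{12}A_{23}\ne0$, and set all variables other than $u_1,u_2,u_3$ equal to zero. Then $A_{21}=A_{32}=0$, and the minor of size $3$ gives $A_{31}=0$. So $g_3$ has no linear term.

On the $u_1$-axis $g_1$ has order $K+1$. Hence in the $(u_1,u_2)$-plane the curve $g_1=0$ is a graph $u_2=O(u_1^{K+1})$. The function $g_2$ has order $K$ on this graph, and therefore also on the axis. The matrix $\partial(g_1,g_2)/\partial(u_2,u_3)$ is invertible at $0$, so the space curve $g_1=g_2=0$ is a graph with $u_2,u_3=O(u_1^K)$. On it $g_3$ has order $K+1$. As $g_3$ has no linear term, it follows that $g_3=O(u_1^{K+1})$ on the axis. Thus in the $(u_1,u_3)$-plane both $g_1$ and $g_3$ lie in the ideal $(u_3,u_1^{K+1})$. This gives $\pi^u_{\{1,3\}}(g)\ge K+1$, a contradiction.

Consequently $A^2=0$, and $A$ has rank at most $n/2$. After a linear change in the target, at least $\lceil n/2\rceil$ components of $g$ have no linear term. By Lemma \ref{L:std}(3), $\kappa_n\ge2^{\lceil n/2\rceil}$.

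\subsection{The upper bound}
Since $\kappa_{2r-1}\le\kappa_{2r}$, it suffices to prove that for $r\ge2$
\begin{equation}\label{eq:even}
\kappa_{2r}\le3(2^{r-1}-1)+2r .
\end{equation}
Group the variables into pairs $(y_k,v_k)$, $1\le k\le r$, and put
\begin{gather*}
w_k=y_k+v_k,\qquad s_k=w_1+\dots+w_{k-1},\qquad B_k=v_k+s_k(w_k-s_k),\\
\Phi_k=\sum_{l>k}w_l(w_l-s_l)(w_l-2s_l).
\end{gather*}
The components of $g$ attached to $y_k$ and $v_k$ will be, respectively,
\[
G_k=B_k+\Phi_k+P_k,\qquad H_k=s_k(w_k-2s_k+B_k)+\Phi_k+Q_k .
\]
Here $P_k$ is a polynomial in $w_k$ and the variables of the later pairs, and $Q_k$ is a polynomial in $y_k,v_k$ and the variables of the later pairs. Both have order at least $2r\ge4$, and they are chosen in Step 2.

\smallskip
\emph{Step 1. A formula for $\pi_S^u(g)$.}
Fix $S\ne\emptyset$. We say that the $k$-th pair has type I, II or III if $S$ contains only $y_k$, only $v_k$, or both. Let $J$ be the set of pairs that meet $S$, and let $i=\min J$. As coordinates on $\C^S$ take $w_k$ for $k\in J$, and $v_k$ for the pairs of type III. The equations $G_k=0$ for the pairs of type III can be solved for these $v_k$, and they give $v_k=O(|w|^2)$. One equation $E_k=0$ remains for each $k\in J$. Up to $O(|w|^{2r})$, the function $E_k$ equals
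\[
s_k(w_k-s_k)+\Phi_k,\qquad (2+s_k)s_k(w_k-s_k)+\Phi_k,\qquad s_k(w_k-2s_k)+(1-s_k)\Phi_k
\]
for types I, II and III respectively. Put $c_k=1$ for types I and II, and $c_k=2$ for type III. Since $s_i=0$, we have $E_i=\Phi_i+P_i$ for type I, and $E_i=\Phi_i+Q_i$ otherwise.

For $k\in J\setminus\{i\}$ the lowest part of $E_k$ is a nonzero multiple of $s_k(w_k-c_ks_k)$. By looking at the first nonzero coordinate, we see that the common zeros of these quadrics form the lines
\[
L_l=\{w_k=0\text{ for }k<l,\quad w_k=c_ks_k\text{ for }k\in J,\ k>l\},\qquad l\in J.
\]
So the equations $E_k=0$, $k\in J\setminus\{i\}$, define a curve $\Gamma$, and each of its branches is tangent to some $L_l$. For a generic linear form $\ell$, Lemma \ref{L:std}(3),(6) give
\[
\sum_\gamma n_\gamma\ord_\gamma\ell=2^{|J|-1}.
\]
On $L_l$ with $l>i$ we have $\Phi_i=w_l^3$. Hence $\ord_\gamma E_i=3\ord_\gamma\ell$ for the branches tangent to these lines.

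On $L_i$, parametrized by $w_i=z$, all $\Phi_k$ with $k\ge i$ vanish, so $E_k=O(z^{2r})$. At the nonzero points of $L_i$, the Jacobian matrix of the quadrics with respect to $(w_k)_{k>i}$ is triangular with nonzero diagonal. Substitute $w_i=z$ and $w_k=z\xi_k$ for $k>i$, divide by $z^2$, and apply the implicit function theorem. We find exactly one branch $\gamma_S$ of $\Gamma$ tangent to $L_i$. It is parametrized by $w_i=z$, it has $n_{\gamma_S}=1$, and it differs from $L_i$ by $O(z^{2r-1})$. Therefore $\ord_{\gamma_S}\Phi_i\ge2r+1$, and
\begin{equation}\label{eq:pairs}
\pi^u_S(g)=3(2^{|J|-1}-1)+\ord_{\gamma_S}E_i .
\end{equation}

\smallskip
\emph{Step 2. The choice of $P_i$ and $Q_i$.}
We choose them for $i=r,r-1,\dots,1$, so that the last term of \eqref{eq:pairs} takes prescribed values $\ge2r$ for all $S$ with $\min J=i$. Later choices do not affect these sets.

Regard $\gamma_S$ as an arc in $\C^S$. For $k>i$ the functions $G_k,H_k$ involve the $i$-th pair only through $w_i$. So the projection of $\gamma_S$ to the coordinates $w_i$ and $(y_k,v_k)_{k>i}$ depends only on the part of $S$ in the later pairs and on the polynomials already chosen. Its tangent vector has $w_i=1$ and, for $k>i$, $s_k>0$ and
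\[
(y_k,v_k)=(0,0),\quad(s_k,0),\quad(0,s_k)\quad\text{or}\quad(2s_k,0),
\]
according as the $k$-th pair misses $S$ or has type I, II or III. Each of the quadrics
\[
(y_k+v_k-s_k)(y_k-2s_k),\qquad y_k(y_k-2s_k),\qquad v_k^2,\qquad y_k(y_k-s_k)
\]
is nonzero in the corresponding one of these four cases and zero in the other three. Multiply one such quadric for each $k>i$ by a power of $w_i$. For every $N\ge2r$ we obtain a form of degree $N$ that has order $N$ on any chosen projected arc and order greater than $N$ on all the others. Proceeding degree by degree, we can thus prescribe finitely many Taylor coefficients of $P_i$, from degree $2r$ on, independently along all these arcs. In particular we can give $\Phi_i+P_i$ the required orders for all $S$ whose $i$-th pair has type I.

Once $P_i$ is fixed, the arcs $\gamma_S$ whose $i$-th pair has type II or III are completely determined. Their tangent vectors have $(y_i,v_i)=(0,1)$ and $(1,0)$ respectively. The same products of quadrics, multiplied by powers of $v_i$ or of $y_i$, separate all these arcs in every degree $N\ge2r$. So we can choose $Q_i$ to give $\Phi_i+Q_i$ the required orders on them.

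By \eqref{eq:pairs}, every family with $a_S\ge3(2^{r-1}-1)+2r$ is obtained. This proves \eqref{eq:even} and Theorem \ref{T:cop}. \qed

\end{document}
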